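\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\divergence}{div}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Shells as extremal domains for the first Robin eigenvalue]{Spherical shells
maximise the first Robin eigenvalue with negative boundary parameter for given
perimeter and hole volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among Lipschitz domains with a given perimeter and a given total
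volume of holes, the concentric spherical shell is the only maximiser of the first
Robin eigenvalue. This holds in every dimension and for every negative boundary
parameter. Nothing is assumed about the shape of the outer boundary or about the
shape and number of the holes. The result sharpens the perimeter inequality of
Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k and its recent extension to higher
dimensions.

We also give a refinement involving the volume of the domain. We deduce the
fixed-volume conjecture of the same authors for a class of outer boundaries with
arbitrary holes, including the single switch from balls to shells and the
monotonicity of the radii. For general domains we obtain the conjectured bound up to
a factor of two in the volume.

\bigskip
\begin{itemize}
\item[\textbf{Keywords:}] Robin Laplacian, negative boundary parameter, spherical
shells, outward minimising sets
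\item[\textbf{MSC (2020):}] 35P15, 49Q10
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Real^d$, $d\ge2$, be a bounded Lipschitz domain with outer unit
normal~$\nu$, and let $\lambda_1^\alpha(\Omega)$ be the lowest eigenvalue of
\[
 \left\{
 \begin{aligned}
  -\Delta u&=\lambda u &&\text{in }\Omega,\\
  \partial_\nu u+\alpha u&=0 &&\text{on }\partial\Omega.
 \end{aligned}\right.
\]
Throughout the paper $\alpha$ is negative, and the problem is to make
$\lambda_1^\alpha(\Omega)$ as large as possible. We write $P$ for the perimeter,
$B_R$ for the ball of radius~$R$, and
$A_{R_1,R_2}:=B_{R_2}\setminus\overline{B_{R_1}}$ for the spherical shell, with
$A_{0,R}:=B_R$.

Bareket~\cite{Bareket} conjectured that the disk is optimal for given area. Freitas
and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} found that, in every dimension, shells do better
than the ball of the same volume when $|\alpha|$ is large. Antunes, Freitas and
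Krej\v{c}i\v{r}\'{\i}k then conjectured \cite[Conj.~1]{AFK} that the maximiser is the
ball down to a critical value of~$\alpha$, and beyond it a shell whose radii grow
with~$|\alpha|$. The ball is known to be optimal for small~$|\alpha|$: see~\cite{FK}
for the plane, \cite{GKP} for convex domains and~\cite{B9} for the general case. The
planar critical value was determined in~\cite{DSZ} by a computer-assisted argument.

For given perimeter, the disk is optimal for all $\alpha<0$ by \cite[Thm.~2]{AFK}.
The same was proved for convex sets in any dimension in~\cite{BFNT}, and recently for
all Lipschitz sets by Zhao~\cite{Zhao} and by Bucur \emph{et al.}~\cite{B9}. These
bounds are sharp for balls only. Comparisons with shells go back to Payne and
Weinberger~\cite{PW} and Hersch~\cite{Hersch}. Their versions for negative $\alpha$
in \cite{FK,PPT,GKP} put a Neumann condition on the inner sphere and, for $d\ge3$,
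require a convex outer boundary. Robin conditions on two boundary components are
considered in~\cite{ABGP}, again under a convexity assumption for $d\ge3$.

We prove an inequality which is sharp for every shell and valid for every domain. Let
$K$ be the union of the \emph{holes} of~$\Omega$, that is, of the bounded components
of $\Real^d\setminus\overline\Omega$, and let $D:=\Omega\cup\overline K$ be the
\emph{filled domain}. Define $0\le R_1<R_2$ by
\begin{equation}\label{radii}
 |B_{R_1}|=|K|,\qquad
 P(B_{R_2})=\min\{P(S): S\supset\Omega\text{ bounded}\}.
\end{equation}

\begin{Theorem}\label{Thm.shell}
Let $d\ge2$, $\alpha<0$, and let $\Omega\subset\Real^d$ be a bounded Lipschitz
domain. Let $A$ be the shell with the same perimeter and the same hole volume
as~$\Omega$. Then
\[
 \lambda_1^\alpha(\Omega)\le\lambda_1^\alpha(A_{R_1,R_2})\le\lambda_1^\alpha(A).
\]
The first inequality is strict unless $\Omega$ is a translate of $A_{R_1,R_2}$.
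\end{Theorem}
\noindent
The eigenvalue of a shell increases strictly with its outer radius and decreases
strictly with its inner radius (Lemma~\ref{Lem.compare}). Theorem~\ref{Thm.shell}
therefore contains the comparison with the ball in \cite{AFK,BFNT,Zhao,B9}, and it
is strictly stronger whenever $\Omega$ has a hole.

The volume of $\Omega$ can be taken into account too. Let
$\mu^\alpha_{\rm out}(r,R)$ be the first eigenvalue on $A_{r,R}$ with the Robin
condition on the outer sphere and the Neumann condition on the inner one. Let
$\mu^\alpha_{\rm in}(r,R)$ be the eigenvalue with the two conditions interchanged,
and put $\mu^\alpha_{\rm in}(r,r):=-\infty$.

\begin{Theorem}\label{Thm.mixed}
In the setting of Theorem~\ref{Thm.shell}, let $r_1\ge R_1$ and $0\le r_2<R_2$
satisfy $|A_{R_1,r_1}|+|A_{r_2,R_2}|=|\Omega|$. Then
\[
 \lambda_1^\alpha(\Omega)\le
 \max\{\mu^\alpha_{\rm in}(R_1,r_1),\ \mu^\alpha_{\rm out}(r_2,R_2)\}.
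\]
\end{Theorem}
\noindent
The choice $r_1=R_1$ extends the Neumann--Robin comparison of \cite{PPT,GKP} from
convex to arbitrary outer boundaries. It also gives the bound conjectured
in~\cite{AFK} up to a factor which depends on neither $d$ nor~$\alpha$.

\begin{Corollary}\label{Cor.two}
In the setting of Theorem~\ref{Thm.shell}, there is a ball or shell $A'$ with
$|A'|=2|\Omega|$ and $\lambda_1^\alpha(\Omega)<\lambda_1^\alpha(A')$.
\end{Corollary}

The factor disappears under a condition on the outer boundary alone. Put
$D_t:=\{x\in D:\dist(x,\partial D)>t\}$, and let $\mathcal C$ be the class of bounded
Lipschitz domains whose filled domain satisfies
\begin{equation}\label{class}
 P(D_t)\le P(D)\,(1-t/R)_+^{d-1}\quad\text{for a.e.\ }t>0,
 \qquad\text{where }|B_R|=|D|.
\end{equation}
For example, $\mathcal C$ contains all balls, cubes and simplices with arbitrary
holes.

\begin{Theorem}\label{Thm.volume}
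Let $d\ge2$ and $V_0>0$. For every $\alpha<0$ the maximum of $\lambda_1^\alpha$ over
the domains of volume $V_0$ in $\mathcal C$ is attained. There is
$\alpha^*=\alpha^*(d,V_0)<0$ such that
\begin{itemize}
\item[(i)] for $\alpha^*<\alpha<0$ the ball is the only maximiser;
\item[(ii)] for $\alpha<\alpha^*$ every maximiser is a concentric shell with a
non-empty hole;
\item[(iii)] for $\alpha'<\alpha<\alpha^*$ both radii of any maximiser for $\alpha'$
are strictly larger than those of any maximiser for~$\alpha$.
\end{itemize}
\end{Theorem}
\noindent
This is \cite[Conj.~1]{AFK} within the class~$\mathcal C$. We do not prove that
conjecture for arbitrary outer boundaries.

The proofs use test functions $u\ge1$, for which the contributions of the holes and
of the outer boundary can be added; this constraint also appears in the planar
argument of~\cite{DSZ}. The main difficulty is that neither the volume nor the
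perimeter of a hole bounds the areas of its parallel surfaces from above. We therefore
first shrink the holes by solving an auxiliary minimisation problem, in the spirit of
Almgren~\cite{Almgren}. For a minimiser, a bound on the mean curvature gives a lower
bound on the optimal test function, and this in turn improves the curvature bound.
The process ends at the curvature of the ball of equal volume, and parallel
coordinates then apply.

\section{The first eigenvalue of balls and shells}

We put $n:=d-1$. The test function $u=e^{-\alpha x_1}$ (cf.~\cite{GS}) satisfies
\[
 \int_\Omega(|\nabla u|^2+\alpha^2u^2)+\alpha\int_{\partial\Omega}u^2
 =\alpha\int_{\partial\Omega}(1-\nu_1)u^2<0,
\]
so $\lambda_1^\alpha(\Omega)<-\alpha^2$. Since
$\lambda_1^{\alpha/\tau}(\tau\Omega)=\tau^{-2}\lambda_1^\alpha(\Omega)$, any given
domain can be rescaled so that
\begin{equation}\label{normal}
 \lambda_1^\alpha(\Omega)=-1,\qquad \beta:=-\alpha\in(0,1).
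\end{equation}
We fix $\beta\in(0,1)$ and write $\eps:=1-\beta^2$.

\subsection{Radial solutions}
For $a\ge0$ let $U=U_a$ solve
\[
 (r^nU')'=r^nU,\qquad U(a)=1,\qquad U'(a)=0 .
\]
Then $U\ge1$, and $U_a\to U_0$ locally in $C^1(0,\infty)$ as $a\to0$. The function
$y:=U'/U$ has the sign of $r-a$ and satisfies
\begin{equation}\label{Riccati}
 y'=1-y^2-\frac{ny}{r}.
\end{equation}
For $Z:=U^2(1-y^2)$ and $W:=U^2y'$, differentiation gives
\begin{equation}\label{ZW}
 Z'=\frac{2n}{r}\,U'^2,\qquad (r^dW)'=r^nZ,\qquad
 W'=-\frac nr\,U^2\Big(y'-\frac yr\Big).
\end{equation}

\begin{Lemma}\label{Lem.radial}
Let $0<s<1$. The function $y$ takes the value $s$ at exactly one point $r_+(a,s)$. If
$a>0$, it takes the value $-s$ at exactly one point $r_-(a,s)$; we put $r_-(0,s):=0$.
We have $y'>0$ on $[r_-,r_+]$ and
\begin{gather}
 a-r_-\le\artanh s\le r_+-a\le\frac{d\,s}{1-s^2},\qquad
 U(r_-)^2\le\frac1{1-s^2},\label{width}\\
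 \partial_ar_\pm=\frac{a^n}{r_\pm^n\,W(r_\pm)}>0\qquad(a>0).\label{speed}
\end{gather}
\end{Lemma}
\begin{proof}
By~\eqref{Riccati}, $y'>0$ wherever $-1<y\le0$; for $a=0$ we have $y'(0)=1/d$. At a
first zero of $y'$ to the right of $a$ we would have $y''=ny/r^2>0$, which is
impossible. So $y'>0$ on $[a,\infty)$.

Define $y_0\in[0,1)$ by $r-a=d\,y_0/(1-y_0^2)$. Then
$y_0'\le y_0/(r-a)\le1-y_0^2-ny_0/r$, so $y\ge y_0$ on $[a,\infty)$. This gives the
existence of $r_+$ and its upper bound. To the left of $a$ we have $(r^ny)'>0$ as long
as $y>-1$, so $y$ reaches $-s$ at a positive radius.

The bounds involving $\artanh s$ follow because $y'-(1-y^2)$ has the sign of~$-y$.
The bound on $U(r_-)$ follows from $Z(r_-)\le Z(a)=1$. Finally, differentiating
\eqref{Riccati} in $a$ shows that $r^nU^2\partial_ay$ is independent of~$r$. Its value
at $r=a$ is $-a^n$, whence~\eqref{speed}.
\end{proof}

We abbreviate $r_\pm(a):=r_\pm(a,\beta)$ and $R_*:=r_+(0)$. The maps $r_-$ and $r_+$
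are increasing bijections from $[0,\infty)$ onto $[0,\infty)$ and $[R_*,\infty)$,
respectively. For $t\ge0$ we define the \emph{inner} and \emph{outer profiles}
\begin{align*}
 v_R(t)&:=U_a(\min\{R+t,a\}),&& R=r_-(a),\\
 f_R(t)&:=U_a(\max\{R-t,a\}),&& R=r_+(a).
\end{align*}
They are of class $C^{1,1}$, non-increasing, and equal to $1$ for large~$t$. Put
$e[g]:=g'^2+g^2-1$. Integration by parts gives, with $a$ as above in each case,
\begin{align}
 P(B_R)\Big(\beta v_R(0)^2-\int_0^\infty e[v_R]\,(1+t/R)^n\,\der t\Big)
 &=|A_{R,a}|=:b(|B_R|),\label{inner.id}\\
 P(B_R)\Big(\beta f_R(0)^2-\int_0^R e[f_R]\,(1-t/R)^n\,\der t\Big)
 &=|A_{a,R}|.\label{outer.id}
\end{align}
With $b(0):=0$, the function $b$ is continuous on $[0,\infty)$.

\begin{Lemma}\label{Lem.compare}
Let $R_1=r_-(a_1)$ and $R_2=r_+(a_2)$.
\begin{itemize}
\item[(i)] If $a_1\le a_2$, then $\lambda_1^{-\beta}(A_{R_1,R_2})\ge-1$, with equality
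exactly when $a_1=a_2$.
\item[(ii)] $\mu_{\rm in}^{-\beta}(R_1,r)\ge-1$ for $r>a_1$, and
$\mu_{\rm out}^{-\beta}(r,R_2)\ge-1$ for $r\le a_2$.
\end{itemize}
Consequently, for every $\alpha<0$, $\lambda_1^\alpha(A_{R_1,R_2})$ is strictly
decreasing in $R_1$ and strictly increasing in~$R_2$.
\end{Lemma}
\begin{proof}
For (i), let $w$ equal $U_{a_1}$ on $[R_1,a_1]$, $1$ on $[a_1,a_2]$ and $U_{a_2}$ on
$[a_2,R_2]$. It satisfies the boundary conditions. Pairing it with a positive first
eigenfunction $u$ gives
\[
 (\lambda_1+1)\int wu=\int(w-\Delta w)u=\int_{A_{a_1,a_2}}u .
\]
Part (ii) is proved in the same way, using a single profile. The last claim follows
from (i) after the rescaling~\eqref{normal}.
\end{proof}

\subsection{Two properties of the profiles}

\begin{Lemma}\label{Lem.Lambda}
The function $\Lambda(R):=v_R(0)^2(\eps+n\beta/R)$ is strictly decreasing and greater
than $1$ on $(0,\infty)$. Moreover, $1+b'(|B_R|)=\Lambda(R)$.
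\end{Lemma}
\begin{proof}
For $R=r_-(a)$ we have $\Lambda(R)=W(R)$, so the last claim is~\eqref{speed}. Use
$s=-y$ as the variable in the last identity of~\eqref{ZW}. Since $W(a)=1$,
\[
 \log\Lambda(R)=\int_0^\beta\frac{n}{ry'}\Big(1+\frac{s}{ry'}\Big)\der s,
 \qquad ry'=(1-s^2)\,r_-(a,s)+ns .
\]
The integrand is positive and strictly decreasing in~$a$.
\end{proof}

\begin{Lemma}\label{Lem.G}
Let $R\ge R_*$ and $G(t):=\beta f_R(t)^2-\int_t^\infty e[f_R]$. There is $t_1\ge0$
such that $G(t_1)\ge0$ and $G$ is non-decreasing on $[0,t_1]$.
\end{Lemma}
\begin{proof}
Let $R=r_+(a)$. Then $G(R-a)=\beta$, and $G'(t)=\Theta(R-t)$ for $t<R-a$, where
$\Theta:=U^2(1+y^2-2\beta y)-1$. We shall show that $\Theta'>0$ at every zero of
$\Theta$ in $(a,R]$. Then $G'$ can change sign only from positive to negative, and we
take for $t_1$ a maximum point of $G$ on $[0,R-a]$.

On $(a,\infty)$ put $q:=ny/(r(1-y^2))$, so that $y'=(1-y^2)(1-q)$ and $0<q<1$. We have
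\[
 y\,q'/q=N:=(1-q)(1+y^2)-q(1-y^2)/n .
\]
At a zero of $N$ we have $q'=0$, hence $N'=2yy'(1-q+q/n)>0$. If $a>0$, then $N(a)=1$,
so $N>0$ throughout. Thus $q$ is non-decreasing, and by continuity this is also true
for $a=0$. It follows that
\begin{equation}\label{logU}
 \log U^2=\int\frac{2y\,\der y}{(1-y^2)(1-q)}
 \le\frac{1-y^2}{y'}\,\log\frac1{1-y^2}.
\end{equation}

At a zero of $\Theta$ we have $U^{-2}=1+y^2-2\beta y>(1-y)^2$ and
$Z-1=2U^2y(\beta-y)\ge0$. Therefore
\[
 y\,\Theta'=2y^2-2U^2y(\beta-y)y'=2y^2-(Z-1)y' .
\]
For $0<c\le1$ the function $x\mapsto(cx-1)/\log x$ increases on $(1,\infty)$. Take
$c=1-y^2$ and compare $x=U^2$ with $x=(1-y)^{-2}$. Together with~\eqref{logU} this
gives
\[
 (Z-1)y'\le y(1+y)\,\frac{\log(1-y^2)}{\log(1-y)}\le y^2(1+y)<2y^2 .\qedhere
\]
\end{proof}

\subsection{Monotonicity for shells}
The next result is needed only for Theorem~\ref{Thm.volume}.

\begin{Proposition}\label{Prop.mono}
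For $\theta\in[0,1)$ and $\beta\in(0,1)$ there is exactly one $R$ with
$\lambda_1^{-\beta}(A_{\theta R,R})=-1$. The volume $V(\theta,\beta)$ of this shell is
continuous, and smooth for $\theta>0$. Moreover,
\[
 \partial_\beta\log V>0,\qquad\text{and}\qquad
 \partial_\theta\partial_\beta\log V<0\quad\text{for }\theta>0 .
\]
\end{Proposition}
\begin{proof}
The first eigenfunction of a shell is radial and has a critical radius. Hence the
shells with eigenvalue $-1$ are exactly the $A_{r_-(a),r_+(a)}$. Since $r^dW$
increases on $[r_-,r_+]$, \eqref{speed} gives $\partial_a\log(r_-/r_+)>0$. By
\eqref{width}, $\theta=r_-/r_+$ runs through $[0,1)$. This proves the first
assertions.

Let $u$ be the eigenfunction on such a shell~$A$. If the dilate $\tau A$ corresponds
to the parameter~$\beta'$, then testing with the dilated function gives
\[
 \beta'\int_{\partial A}u^2\le\tau^{-1}\int_A|\nabla u|^2+\tau\int_Au^2,
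\]
with equality at $\beta'=\beta$. Differentiating there, we obtain
\[
 \beta\,\partial_\beta\log V=\frac{d}{\mathcal R},\qquad
 \mathcal R:=\frac{\int_{r_-}^{r_+}U^2(1-y^2)r^n\,\der r}
                  {\int_{r_-}^{r_+}U^2(1+y^2)r^n\,\der r}>0 .
\]
It remains to show that $\partial_a\mathcal R>0$ for $a>0$.

From now on $r_\pm=r_\pm(a,s)$ with $0<s\le\beta$. Put
\[
 M_\pm(s):=s\,r_\pm^nU(r_\pm)^2,\qquad M:=M_++M_-,\qquad
 p_\pm:=y'(r_\pm)=1-s^2\mp\frac{ns}{r_\pm}.
\]
Since $(r^nUU')'=r^nU^2(1+y^2)$, we have
$\partial_s\log M_\pm=(1+s^2)/(s\,p_\pm)$ and
\[
 \mathcal R=\frac1{M(\beta)}\int_0^\beta\frac{1-s^2}{1+s^2}\,\der M(s)
 =\frac{1-\beta^2}{1+\beta^2}
 +\int_0^\beta\frac{4s}{(1+s^2)^2}\,\frac{M(s)}{M(\beta)}\,\der s .
\]
So it suffices to prove $\partial_a\partial_s\log M<0$. With $m:=M_-/M$, this reads
\begin{equation}\label{goal}
 \partial_a\Big(\frac{1-m}{p_+}+\frac m{p_-}\Big)<0 .
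\end{equation}
As $a$ grows, $p_+$ increases and $p_-$ decreases. Since $M_-/M_+\to1$ as $s\to0$, it
follows that $\partial_am\ge0$. As $p_+<p_-$, the term of~\eqref{goal} containing
$\partial_am$ is non-positive. By~\eqref{speed}, the other terms add up to
\[
 \frac{ns^2a^n}{M}\Big(\frac1{r_-^2p_-^3}-\frac1{r_+^2p_+^3}\Big).
\]
Put $\xi_\pm:=(1-s^2)r_\pm/(ns)$, so that
$r_\pm^2p_\pm^3=n^2s^2(1-s^2)(\xi_\pm\mp1)^3/\xi_\pm$. From $p_+>0$, \eqref{width} and
$\artanh s\le s/(1-s^2)$ we get $1<\xi_+\le\xi_-+(n+2)/n\le\xi_-+3$. Hence
\[
 \frac{(\xi_+-1)^3}{\xi_+}\le\frac{(\xi_-+2)^3}{\xi_-+3}<\frac{(\xi_-+1)^3}{\xi_-},
\]
because $(\xi+3)(\xi+1)^3-\xi(\xi+2)^3=2\xi+3$. This proves~\eqref{goal}.
\end{proof}

\section{Sets with mean curvature bounded from below}

All sets in this section have finite perimeter, and either they or their complements
are bounded. Inclusions are understood up to null sets, and $\partial^*$ denotes the
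reduced boundary. We refer to~\cite{Maggi} for the standard theory.

\subsection{A weighted perimeter comparison}
For $H=0$ the following argument is that of \cite[Lem.~3.2]{Zhao}.

\begin{Lemma}\label{Lem.hull}
Let $F\subset S$ with $S\setminus F$ bounded, and let $H\ge0$. Suppose that
$P(S)+H|S\setminus T|\le P(T)$ whenever $F\subset T\subset S$. Then every bounded
Lipschitz function $\phi\ge0$ satisfies
\begin{equation}\label{hull}
 \int_{\partial^*S}\phi+H\int_{S\setminus F}\phi
 \le\int_{\partial^*F}\phi+\int_{S\setminus F}|\nabla\phi| .
\end{equation}
\end{Lemma}
\begin{proof}
We may assume $\phi\le1$. Put $w:=(1-\phi)1_S+\phi1_F$. The sets $\{w>t\}$, $0<t<1$,
lie between $F$ and~$S$. The coarea formula and the product rule give
\[
 P(S)+H\int_{S\setminus F}\phi\le|Dw|(\Real^d)
 \le\int_{\partial^*S}(1-\phi)+\int_{\partial^*F}\phi
 +\int_{S\setminus F}|\nabla\phi| .\qedhere
\]
\end{proof}

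\subsection{Parallel coordinates}
Let $H>0$. We call $F$ \emph{$H$-minimising at $x$} if there is $r>0$ such that
\[
 P(F)\le P(S)+H|S\setminus F|\qquad\text{whenever }F\subset S\subset F\cup B_r(x).
\]
This is automatic if $x\notin\overline{\partial^*F}$. For $0<\varrho\le\infty$, let
$\cM_\varrho$ be the class of sets with non-null complement which are $H$-minimising
at every point for every $H>n/\varrho$. It is a weak way of saying that the mean
curvature is at least that of $\Real^d\setminus B_\varrho$.

We represent $F\in\cM_\varrho$ by the open set of points having a neighbourhood
contained in $F$ up to a null set. There are then $c,r_0>0$ such that
\begin{equation}\label{density}
 m(r):=|B_r(x)\setminus F|\ge c\,r^d\qquad\text{for }x\notin F,\ r\le r_0 .
\end{equation}
Indeed, for fixed $H$ the radius in the definition can be chosen uniformly, by
compactness. Comparison with $F\cup B_r(x)$ gives
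$P(B_r(x)\setminus F)\le2m'(r)+Hm(r)$ for almost every small~$r$. Since $m>0$, the
isoperimetric inequality and an integration yield~\eqref{density}. By Lebesgue's
density theorem, the open set is indeed a representative. Note that
$\partial^*F\subset\partial F$.

Put $\delta_F:=\dist(\cdot,\Real^d\setminus F)$. The next lemma is a variant of the
superharmonicity of the distance to a minimal boundary, cf.~\cite{CC}.

\begin{Lemma}\label{Lem.parallel}
Let $F\in\cM_\varrho$, and let $\phi\ge0$ be a Lipschitz function on $\overline F$
with bounded support. Then
\begin{equation}\label{parallel}
 \int_{\partial^*F}\phi+\int_F\Big(\nabla\phi\cdot\nabla\delta_F
 +\frac{n\,\phi}{\varrho+\delta_F}\Big)\ge0 .
\end{equation}
\end{Lemma}
\begin{proof}
Write $\delta=\delta_F$. We first show that $\Delta\delta\le n/(\varrho+\delta)$ in $F$
in the sense of distributions. Since $\delta$ is locally semiconcave in~$F$, it is
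enough to check this at the points $x_0$ where $\delta$ has a second-order Taylor
expansion.

Put $t:=\delta(x_0)$, $\omega:=\nabla\delta(x_0)$ and $z_0:=x_0-t\omega\notin F$. As
$\delta$ is affine on $[z_0,x_0]$, its second derivative at $x_0$ in the direction
$\omega$ vanishes. Let $\psi$ be the Taylor polynomial minus $\eta|x-x_0|^2$, where
$\eta>0$, and set
\[
 \ell:=1+t/\varrho,\qquad X(z):=x_0+\ell(z-z_0),\qquad
 \chi(z):=\psi(X(z))-|X(z)-z| .
\]
Then $\chi(z_0)=0$ and $\nabla\chi(z_0)=\omega$. For $z\notin F$ we have
$\delta(X(z))\le|X(z)-z|$, so $\chi(z)\le-\frac\eta2|z-z_0|^2$ if $z$ is close
to~$z_0$. The unit field $Y:=\nabla\chi/|\nabla\chi|$ satisfies
\[
 \divergence Y(z_0)=\ell^2\big(\Delta\delta(x_0)-2n\eta\big)-n(\ell-1)^2/t .
\]

Suppose that this number exceeds some $H>n/\varrho$. Fix a small $r$ and put
$O:=\{\chi>-\sigma\}\cap B_r(z_0)$. For small $\sigma>0$ the set $O\setminus F$ has
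positive measure and is compactly contained in $B_r(z_0)$. For almost every
such~$\sigma$, the divergence theorem gives
\begin{align*}
 H|O\setminus F|<\int_{O\setminus F}\divergence Y
 &\le P(F;O)-\mathcal H^n\big(\{\chi=-\sigma\}\cap B_r(z_0)\setminus F\big)\\
 &=P(F)-P(F\cup O).
\end{align*}
This contradicts $F\in\cM_\varrho$. Letting $\eta\to0$, we get
$\ell^2\Delta\delta(x_0)\le n/\varrho+nt/\varrho^2=n\ell/\varrho$, as claimed.

To obtain the boundary term, let $w_j$ be standard mollifications of~$1_F$. By
\eqref{density} there is $\gamma>0$ such that $w_j\le1-2\gamma$ outside $F$ for
large~$j$. Put $\zeta_j:=(w_j-1+\gamma)_+/\gamma$ and
$\tilde\zeta_j:=\min\{w_j/(1-\gamma),1\}$. Both converge to $1_F$ in $L^1_{\rm loc}$,
and
\[
 |\nabla w_j|=\gamma|\nabla\zeta_j|+(1-\gamma)|\nabla\tilde\zeta_j| .
\]
Extend $\phi$ to a non-negative Lipschitz function with compact support. Then
$\int\phi|\nabla w_j|\to\int_{\partial^*F}\phi$, and lower semicontinuity applied to
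$\tilde\zeta_j$ yields $\limsup\int\phi|\nabla\zeta_j|\le\int_{\partial^*F}\phi$. Now
test the inequality for $\Delta\delta$ with $\phi\zeta_j$, which has compact support
in~$F$, and let $j\to\infty$.
\end{proof}

\subsection{An auxiliary minimisation problem}
Let $\Omega$ be a bounded Lipschitz domain. Fix a ball $\mathcal B$ which contains the
$(1+\artanh\beta)$-neighbourhood of its convex hull, and put
\[
 J_F[u]:=\beta\int_{\partial^*F}u^2-\int_{F\cap\mathcal B}(|\nabla u|^2+u^2-1),
 \qquad \cJ(F):=\max_{u\in\cU}J_F[u].
\]
Here $\cU$ is the set of $L$-Lipschitz functions $\overline{\mathcal B}\to[1,L]$, and
we consider only sets $F$ whose reduced boundary lies in the closed convex hull
of~$\Omega$. The maximum exists by the Arzel\`a--Ascoli theorem. We take
$L\ge\eps^{-1/2}$, so that $v_R(\delta_F)\in\cU$ for all $R$ by~\eqref{width}. When an
outer profile $f_R$ is used, we also take $L\ge f_R(0)$.

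In the situation of Lemma~\ref{Lem.hull}, the choice $\phi=u^2$ and the inequality
$2\beta u|\nabla u|\le|\nabla u|^2+\beta^2u^2$ give
\begin{equation}\label{push}
 J_F[u]\ge J_S[u]+\int_{S\setminus F}\big((\eps+\beta H)u^2-1\big).
\end{equation}

\begin{Proposition}\label{Prop.reg}
Consider either of the following cases:
\begin{itemize}
\item[(a)] $F_0=\Real^d\setminus K$, $E=\Real^d$ and $\varphi=b$;
\item[(b)] $F_0=D$, $E$ is a bounded set of least perimeter containing $D$, and
$\varphi=0$.
\end{itemize}
Then $\cJ(F)-\varphi(|E\setminus F|)$ has a minimiser among the sets
$F_0\subset F\subset E$. Every minimiser $F\ne\Real^d$ belongs to $\cM_\varrho$, where
$|B_\varrho|=|\Real^d\setminus F|$ in case \textup{(a)} and $\varrho=\infty$ in case
\textup{(b)}.
\end{Proposition}
\begin{proof}
The functional $\cJ$ is a supremum of $L^1$-lower semicontinuous functionals, and
$\cJ(F)\ge J_F[1]=\beta P(F)$. So a minimiser $F$ exists. Put $\Lambda(\infty):=1$. By
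Lemma~\ref{Lem.Lambda}, $1+\varphi'(|E\setminus F|)=\Lambda(\varrho)$ in both cases.
Call $u\in\cU$ \emph{optimal} if $J_F[u]=\cJ(F)$.

\smallskip
\emph{Step 1. Let $x\in\overline{\partial^*F}$ and $H>0$. If
$(\eps+\beta H)u(x)^2>\Lambda(\varrho)$ for every optimal~$u$, then $F$ is
$H$-minimising at~$x$.}

Suppose not. Let $S_j$ minimise $P(S)+H|S\setminus F|$ among
$F\subset S\subset F\cup B_{1/j}(x)$. Then $m_j:=|S_j\setminus F|>0$. Also
$S_j\subset E$, because $H>0$ and $P(S_j\cap E)\le P(S_j)$; in case (b) the latter
follows from $P(S_j\cup E)\ge P(E)$ and the submodularity of the perimeter. The
minimality of $F$ gives
\[
 \cJ(S_j)\ge\cJ(F)-\big(\Lambda(\varrho)-1\big)m_j-o(m_j).
\]
Choose $u_j\in\cU$ with $J_{S_j}[u_j]=\cJ(S_j)$. The pair $F,S_j$ satisfies the
hypothesis of Lemma~\ref{Lem.hull}, so~\eqref{push} yields
\[
 0\ge J_F[u_j]-\cJ(F)\ge
 \int_{S_j\setminus F}\big((\eps+\beta H)u_j^2-\Lambda(\varrho)\big)-o(m_j).
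\]
In particular $J_F[u_j]\to\cJ(F)$, so a subsequence of $u_j$ converges uniformly to an
optimal~$u$. Dividing by $m_j$ and passing to the limit, we get
$(\eps+\beta H)u(x)^2\le\Lambda(\varrho)$, a contradiction.

\smallskip
\emph{Step 2. If $F\in\cM_\sigma$ with $\sigma<\infty$, then every optimal $u$
satisfies $u\ge v_\sigma(0)$ on~$\partial F$.}

Let $0<R<\sigma$, and put $v:=v_R(\delta_F)$, $z:=-(v_R'/v_R)(\delta_F)$ and
$\phi:=z\,(v^2-u^2)_+$. Then $z=\beta$ on $\partial F$, and $z>0$ wherever $v>1$.
By~\eqref{Riccati}, almost everywhere in $F\cap\{u<v\}$ we have
\begin{align*}
 \nabla\phi\cdot\nabla\delta_F+\frac{n\,\phi}{R+\delta_F}
 &=(1-z^2)u^2-2zu\,\nabla u\cdot\nabla\delta_F-(1+z^2)v^2\\
 &\le|\nabla u|^2+u^2-|\nabla v|^2-v^2 .
\end{align*}
Since $\max\{u,v\}\in\cU$, Lemma~\ref{Lem.parallel} gives
\[
 0\ge J_F[\max\{u,v\}]-J_F[u]
 \ge\int_F\Big(\frac n{R+\delta_F}-\frac n{\sigma+\delta_F}\Big)\phi .
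\]
Hence $\phi=0$, that is, $u\ge v$ in~$F$. Now let $R\to\sigma$.

\smallskip
\emph{Step 3.} Since $u\ge1$, Step~1 shows that $F\in\cM_\sigma$ for some $\sigma>0$.
By the definition of these classes there is a largest $\sigma\le\varrho$ with this
property. Suppose $\sigma<\varrho$. Then, by Lemma~\ref{Lem.Lambda},
\[
 (\eps+\beta n/\sigma)\,v_\sigma(0)^2=\Lambda(\sigma)>\Lambda(\varrho).
\]
By Steps~1 and~2, there is $H<n/\sigma$ for which $F$ is $H$-minimising at every
point. This contradicts the choice of~$\sigma$.
\end{proof}

\section{Fixed perimeter and hole volume: the shell is the maximiser}

Let $\Omega$ satisfy~\eqref{normal}. The variational principle says that
\begin{equation}\label{var}
 J_\Omega[u]\le|\Omega| ,
\end{equation}
and a positive $u$ gives equality only if it is an eigenfunction. If $u_1,u_2\ge1$,
the integrands $|\nabla u_i|^2+u_i^2-1$ are non-negative. Since $\partial\Omega$ is
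the disjoint union of $\partial D$ and $\partial K$, it follows that
\begin{equation}\label{add}
 J_\Omega[\max\{u_1,u_2\}]\ge J_D[u_1]+J_{\Real^d\setminus K}[u_2].
\end{equation}
We estimate the two terms separately.

\subsection{The holes}

\begin{Proposition}\label{Prop.holes}
We have $\cJ(\Real^d\setminus K)\ge b(|K|)$. The inequality is strict unless $K$ is a
ball or empty.
\end{Proposition}
\begin{proof}
Let $F$ be any minimiser in case (a) of Proposition~\ref{Prop.reg}. If $F=\Real^d$,
the minimum is zero. Otherwise $F\in\cM_\varrho$ with
$|B_\varrho|=|\Real^d\setminus F|$. Put $e:=e[v_\varrho]$ and
\[
 \phi:=(\varrho+\delta_F)^{-n}\int_{\delta_F}^\infty e(t)(\varrho+t)^n\,\der t .
\]
Then~\eqref{parallel} reads
$\int_Fe(\delta_F)\le P(F)\int_0^\infty e\,(1+t/\varrho)^n\,\der t$. By
\eqref{inner.id} and the isoperimetric inequality,
\begin{equation}\label{iso}
 \cJ(F)\ge J_F[v_\varrho(\delta_F)]\ge\frac{P(F)}{P(B_\varrho)}\,b(|B_\varrho|)
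 \ge b(|B_\varrho|).
\end{equation}
So the minimum is non-negative in either case, which proves the inequality. If
equality holds and $K\ne\emptyset$, then $\Real^d\setminus K$ is itself a minimiser,
and~\eqref{iso} shows that $K$ is a ball.
\end{proof}

\subsection{The outer boundary}
We use the following result of \cite[Sec.~2]{Zhao}; see also
\cite[Props.~2.4 and~2.7, Lem.~2.6]{B9}. The minimum in~\eqref{radii} is attained by
a bounded open set $E$, the strictly outward minimising hull of~$\Omega$, and
\begin{equation}\label{Zhao}
 \int_Eh(\delta_E)\le P(E)\int_0^{R_2}h(t)\,(1-t/R_2)^n\,\der t
\end{equation}
for every bounded Borel function $h\ge0$. Note that $D\subset E$, since otherwise
$E\cup K$ would have a smaller perimeter. Lemma~\ref{Lem.hull} applies with $S=E$,
$H=0$ and any $F$ between $\Omega$ and~$E$.

\begin{Proposition}\label{Prop.outer}
We have $R_2\ge R_*$. If $R_2=r_+(a_2)$, then $\cJ(D)\ge|A_{a_2,R_2}|$.
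\end{Proposition}
\begin{proof}
Suppose $R_2<R_*$, and let $f=f_{R_*}$ and $u=f(\delta_E)$. By \eqref{push}
and~\eqref{Zhao},
\begin{multline}\label{small}
 J_\Omega[u]-|\Omega|\ge J_E[u]-|E|\\
 \ge P(E)\Big(\beta f(0)^2-\int_0^{R_2}(f'^2+f^2)(1-t/R_2)^n\,\der t\Big).
\end{multline}
The bracket is strictly decreasing in $R_2$, and by~\eqref{outer.id} it vanishes at
$R_2=R_*$. So it is positive, contrary to~\eqref{var}.

Now let $f=f_{R_2}$ and $e=e[f]$, and take $G$ and $t_1$ from Lemma~\ref{Lem.G}. Let
$F$ be a minimiser in case (b) of Proposition~\ref{Prop.reg}, so that
$\cJ(D)\ge\cJ(F)$ and $F\in\cM_\infty$. Put
\[
 \tau:=\min\{\delta_E,\ \delta_F+t_1\},\qquad u:=f(\tau),\qquad
 \phi:=\int_\tau^{\delta_E}e .
\]
Then $\nabla\phi\cdot\nabla\delta_F\le e(\delta_E)-e(\tau)$ almost everywhere in~$F$.
Lemma~\ref{Lem.parallel} gives
\[
 J_F[u]\ge\beta\int_{\partial^*F}u^2-\int_Fe(\tau)
 \ge\int_{\partial^*F}(\beta u^2-\phi)-\int_Fe(\delta_E).
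\]
On $\partial^*F$ we have $\tau=\min\{\delta_E,t_1\}$, and therefore
\[
 \beta u^2-\phi=G(\tau)+\int_{\delta_E}^\infty e
 \ge G(0)+\int_{\delta_E}^\infty e=\beta f(0)^2-\int_0^{\delta_E}e .
\]
The left-hand side is also non-negative: either $\phi=0$, or $\tau=t_1$ and
$G(t_1)\ge0$. So it is at least
$\psi:=\big(\beta f(0)^2-\int_0^{\delta_E}e\big)_+$. Since
$|\nabla\psi|\le e(\delta_E)$ and $\psi=\beta f(0)^2$ on $\partial^*E$,
inequality~\eqref{hull} yields
\[
 J_F[u]\ge\int_{\partial^*F}\psi-\int_Fe(\delta_E)
 \ge\beta f(0)^2P(E)-\int_Ee(\delta_E).
\]
By \eqref{Zhao} and~\eqref{outer.id}, the right-hand side is at least
$|A_{a_2,R_2}|$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.shell}}
Write $R_1=r_-(a_1)$ and $R_2=r_+(a_2)$. Propositions \ref{Prop.holes}
and~\ref{Prop.outer}, together with \eqref{var} and~\eqref{add}, give
\begin{equation}\label{master}
 |\Omega|\ge|A_{R_1,a_1}|+|A_{a_2,R_2}| .
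\end{equation}
On the other hand, the isoperimetric inequality gives
\begin{equation}\label{upper}
 |\Omega|=|D|-|K|\le|E|-|K|\le|B_{R_2}|-|B_{R_1}| .
\end{equation}
Hence $a_1\le a_2$, and Lemma~\ref{Lem.compare} yields
$\lambda_1^\alpha(A_{R_1,R_2})\ge-1=\lambda_1^\alpha(\Omega)$. Next,
\[
 P(A)=P(D)+P(K)\ge P(B_{R_2})+P(B_{R_1}),
\]
so the outer radius of $A$ is at least~$R_2$. The second inequality of the theorem
follows from Lemma~\ref{Lem.compare}.

Suppose that the first inequality is an equality. Then $a_1=a_2=:a$, so both
\eqref{master} and~\eqref{upper} are equalities. By~\eqref{upper}, $D$ is a ball, say
$D=B_{R_2}$. By Proposition~\ref{Prop.holes}, either $K$ is empty, and we are done, or
$K=B_{R_1}(x_0)$. In the latter case put
\[
 u:=\max\{f_{R_2}(\delta_D),\ v_{R_1}(\dist(\cdot,K))\}.
\]
By \eqref{inner.id}, \eqref{outer.id} and~\eqref{add}, $J_\Omega[u]\ge|\Omega|$. So $u$
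is an eigenfunction and $\Delta u=u$ in~$\Omega$. But $u=1$ on the open subset
$B_a\setminus\overline{B_a(x_0)}$ of~$\Omega$. This set must be empty, and so $x_0=0$.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.mixed}}
By~\eqref{master}, either $r_1>a_1$ or $r_2\le a_2$. By
Lemma~\ref{Lem.compare}(ii), one of the two mixed eigenvalues is at least~$-1$.
\hfill\qed

\subsection{Comments on Theorem~\ref{Thm.shell}}
The radius $R_2$ cannot in general be replaced by the radius of the ball of
volume~$|D|$. Indeed, in dimension three there are domains without holes which beat
the ball of the same volume for large~$|\alpha|$, see~\cite{FNT}.

The treatment of the holes relies on $\beta<1$, which is automatic for bounded
domains. In the exterior of a compact set an eigenvalue may lie above $-\alpha^2$, and
there the ball is in general not the optimal obstacle of given volume~\cite{KL}.

\section{Fixed volume: balls and shells}

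\subsection{Proof of Corollary~\ref{Cor.two}}
Assume~\eqref{normal} and let $R_2=r_+(a)$. The ball or shell $A_{r_-(a),R_2}$ has
eigenvalue~$-1$. By \eqref{width} and~\eqref{master},
\[
 |A_{r_-(a),a}|\le P(B_a)\artanh\beta<|A_{a,R_2}|\le|\Omega| .
\]
So its volume is less than $2|\Omega|$. Enlarge its outer radius until the volume is
$2|\Omega|$, and apply Lemma~\ref{Lem.compare}.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.volume}}
\emph{Reduction to shells.} Let $\Omega\in\mathcal C$ satisfy~\eqref{normal}, and let
$|B_R|=|D|$. By~\eqref{class} and the coarea formula, \eqref{Zhao} holds with $D$ and
$R$ in place of $E$ and~$R_2$. For $u\ge1$ we have
$J_\Omega[u]-|\Omega|\ge J_D[u]-|D|$. So the argument in~\eqref{small} shows that
$R\ge R_*$, say $R=r_+(a_2)$. By~\eqref{outer.id},
\[
 J_D[f_R(\delta_D)]\ge\frac{P(D)}{P(B_R)}\,|A_{a_2,R}|\ge|A_{a_2,R}| ,
\]
and the last inequality is strict unless $D$ is a ball. Together with \eqref{var},
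\eqref{add} and Proposition~\ref{Prop.holes}, this gives
\[
 |A_{R_1,R}|=|\Omega|\ge|A_{R_1,a_1}|+|A_{a_2,R}|,\qquad R_1=r_-(a_1).
\]
Hence $a_1\le a_2$ and $\lambda_1^\alpha(\Omega)\le\lambda_1^\alpha(A_{R_1,R})$. If
equality holds, then $D$ is a ball, and $\Omega$ is a translate of $A_{R_1,R}$ by
Theorem~\ref{Thm.shell}. As balls and shells belong to~$\mathcal C$, it remains to
maximise over them.

\smallskip
\emph{The optimal ratio.} By scaling, the shell of volume $V_0$ whose radii have the
ratio $\theta\in[0,1)$ has the eigenvalue $-\alpha^2/\beta_\theta^2$, where
$\beta_\theta=\beta_\theta(\alpha)$ is determined by
\[
 \beta_\theta^d\,V(\theta,\beta_\theta)=|\alpha|^dV_0 .
\]
This eigenvalue is continuous in~$\theta$. It tends to $-\infty$ as $\theta\to1$,
because the constant test function bounds it by $\alpha/V_0$ times the perimeter. So
an optimal ratio exists.

We now use a standard submodularity argument, cf.~\cite{Topkis}. Let $\theta$ and
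$\theta'$ be optimal for $\alpha$ and for $\alpha'<\alpha$. Put
$\beta:=\beta_\theta(\alpha)$ and $\beta':=\beta_{\theta'}(\alpha')$. Since $V$
increases in its second argument, $\theta$ minimises $V(\cdot,\beta)$, $\theta'$
minimises $V(\cdot,\beta')$, and $\beta'\ge\beta_\theta(\alpha')>\beta$. If
$\theta'<\theta$, Proposition~\ref{Prop.mono} would give
\[
 1\le\frac{V(\theta,\beta')}{V(\theta',\beta')}
 <\frac{V(\theta,\beta)}{V(\theta',\beta)}\le1 .
\]
If $\theta'=\theta>0$, then $\partial_\theta\log V(\theta,\cdot)$ would vanish at both
$\beta$ and~$\beta'$, which Proposition~\ref{Prop.mono} also excludes. Thus
\begin{equation}\label{order}
 \theta'>\theta\qquad\text{or}\qquad\theta'=\theta=0 .
\end{equation}

Let $\alpha^*$ be the infimum of those $\alpha<0$ for which $\theta=0$ is optimal.
Such $\alpha$ exist: by \cite[Cor.~B]{B9}, the ball $B_R$ is optimal for its volume
when $|\alpha|R\le1/10$. The infimum is finite, because by \cite[Thm.~1]{FK} a shell
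beats the ball for all sufficiently large~$|\alpha|$. Now (ii) holds by definition,
and (i) follows from~\eqref{order}. So does (iii), since at fixed volume both radii
increase strictly with~$\theta$.
\hfill\qed

\subsection{Comments on Theorem~\ref{Thm.volume}}
If $D$ is a convex body circumscribed about a ball of radius~$r$, then $D_t$ is
homothetic to $D$ with ratio $1-t/r$. Since $r\le R$, \eqref{class} holds. For any
convex body the function $t\mapsto P(D_t)^{1/n}$ is concave while it is positive, by
the Brunn--Minkowski inequality for quermassintegrals~\cite{Schneider}. Hence
\eqref{class} also holds for every convex body of class $C^2$ whose average mean
curvature is at least that of the ball of the same volume. It fails for very flat
bodies.

For a general domain, the volume of the shell $A_{R_1,R_2}$ exceeds $|\Omega|$ by
$|B_{R_2}|-|D|$. This isoperimetric deficit of the outer boundary is what separates
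Theorem~\ref{Thm.shell} from the full statement of \cite[Conj.~1]{AFK}. The assertions
of that conjecture on the critical value and on the radii would then follow
from~\eqref{order}.

\end{document}
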